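\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Per}{\operatorname{Per}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Isoperimetric profiles of spheres of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that among Riemannian two-spheres of revolution of area $A$ the round one has the largest isoperimetric profile, and that equality at a single value of the enclosed area forces roundness. No curvature condition is imposed. We also show that every sphere of revolution and every Liouville sphere is swept out by discs with boundaries not longer than $\sqrt{\pi A}$. In particular, the sharp bound $h^2A\leq4\pi$ for the Cheeger constant holds in both classes.
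\end{abstract}

\section{Introduction}

The isoperimetric profile $I_g(a)$ of a closed Riemannian surface of area $A$ is the least perimeter of a set of area $a$. It determines the Cheeger constant
$$h(g)=\inf_{0<a<A}\frac{I_g(a)}{\min(a,A-a)},$$
which measures the narrowest bottleneck of the surface and controls the spectral gap of the Laplacian \cite{C}. Lower bounds for these quantities need geometric assumptions, since a neck may be arbitrarily thin. Upper bounds, on the other hand, depend only on the area and the topology.

For the two-sphere, the inequalities $\lambda_1A\leq8\pi$ of Hersch \cite{H} and $h^2\leq4\lambda_1$ of Cheeger give $h^2A\leq32\pi$. Bounds of the same order, as well as sweepouts by cycles of length $O(\sqrt A)$, were obtained geometrically in \cite{BS,L,Pa}. The round sphere has $h^2A=4\pi$, and the basic question is whether it is the hardest sphere to cut. The planar analogue, P\'olya's problem of the longest shortest fence in a convex set, was solved in \cite{EFKNT}. For antipodally symmetric metrics the bound $h^2A\leq 4\pi$ follows from the averaging argument of Pu \cite{Pu}, because great circles then bisect the area.

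For surfaces of revolution the isoperimetric regions are known under monotonicity assumptions on the curvature \cite{BC,MHH,R}. The closest result without such assumptions is due to Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{ABHS}: a sphere of revolution has a closed geodesic of length at most $\sqrt{\pi A}$. That statement gives no control of the enclosed area. Our aim is to prove that every sphere of revolution satisfies
\begin{equation}\label{eq:main}
I_g(a)\leq\sqrt{4\pi a(1-a/A)},\qquad 0<a<A,
\end{equation}
with strict inequality for all $a$ unless it is round. The right-hand side is the profile of the round sphere of area $A$. We also obtain the sharp bound for the Cheeger constant of Liouville spheres, and an asymptotically sharp one for metrics with a rotation of large finite order. To our knowledge these results are new. We do not settle the question for arbitrary metrics on $\Sp$, where it remains open.

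The difficulty is that the obvious competitors are not good enough. On a doubled flat disc with long thin spikes attached at the poles, both the bisecting parallel and the meridians are longer than $\sqrt{\pi A}$. Tilted curves have to be used, but curves of constant geodesic curvature on a general sphere of revolution do not close up.

Our main idea is to close them by force. We take an arc of constant geodesic curvature $\kappa$ with first integral $c$, join it to its mirror image by arcs of parallels, and slide the two arcs apart. The resulting sets take all values of the area, and their perimeters are bounded by a single action integral. The integral of this action over $c$ does not depend on the metric, so for some $c$ it is no larger than on the round sphere. The first integral is classical (see \cite{R}). Recovering the area by integration over the Clairaut constant is also a key step in \cite{ABHS}.

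Section 2 fixes the notation and computes the required integrals. In Section 3 we construct the comparison sets, prove \eqref{eq:main} and discuss the case of equality. Section 4 deals with sweepouts and their consequences for the Cheeger constant.

\section{Preliminaries}

\subsection{Notation}
The area of a set $E$ is denoted by $|E|$ and its De Giorgi perimeter by $\Per(E)$. Thus $I_g(a)=\inf\{\Per(E):|E|=a\}$, and $I_g(a)=I_g(A-a)$. We use only the fact that a set bounded by finitely many rectifiable arcs has perimeter at most their total length. We write $x_+=\max(x,0)$ and, for $b>0$,
$$\langle x\rangle_b=\min(x_+,b).$$

\subsection{Spheres of revolution}
A sphere of revolution is a smooth metric on $\Sp$ invariant under a nontrivial circle action. It need not embed in $\R^3$. Away from the two poles it has the form $dr^2+F(r)^2d\theta^2$, $\theta\in(-\pi,\pi]$. All our inequalities are scale invariant, so for these metrics we may assume $A=4\pi$. Substituting $dz=F\,dr$ we get
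\begin{equation}\label{eq:metric}
g=\frac{dz^2}{f(z)^2}+f(z)^2d\theta^2,\qquad -1<z<1.
\end{equation}
Here $f$ is continuous on $[-1,1]$, positive inside, $f(\pm1)=0$, and $\int_{-1}^1dz/f<\infty$ is the length of a meridian. The area element is $dz\,d\theta$. The unit sphere corresponds to $f_0(z)=\sqrt{1-z^2}$.

For $\kappa,c\in\R$ put $\ell(z)=c+\kappa z$ and
$$\mathcal O=\{z\in(-1,1):|\ell(z)|<f(z)\},\qquad w=\sqrt{f^2-\ell^2}\quad\text{on }\mathcal O.$$
We define
$$\Phi(\kappa,c)=\int_{\mathcal O}\frac{w}{f^2}\,dz,\qquad
\Phi^*(\kappa,c)=\sup_J\int_J\frac{w}{f^2}\,dz,$$
where $J$ runs over the components of $\mathcal O$. Both are zero if $\mathcal O$ is empty. Clearly $\Phi^*\leq\Phi<\infty$, and $\Phi^*=\Phi$ only if $\mathcal O$ has at most one component. We shall compare $\Phi$ with
$$\Phi_0(\kappa,c)=\pi\big(\sigma-\max(|c|,|\kappa|)\big)_+,\qquad \sigma=\sigma(\kappa)=\sqrt{1+\kappa^2},$$
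by means of the moments
$$Q_k(\kappa)=\int_\R c^k\big(\Phi(\kappa,c)-\Phi_0(\kappa,c)\big)\,dc,\qquad k=0,1,2,\dots$$
In the next lemma, integrals without limits are taken over $z\in(-1,1)$.

\begin{lem}\label{lem:moments}
Each $Q_k$ is a polynomial in $\kappa$. We have $Q_0=0$ and
\begin{align}
Q_2(\kappa)&=\frac\pi8\Big(\int f^2-\frac43\Big),\label{eq:Q2}\\
Q_4(\kappa)&=\frac\pi{16}\Big(\int f^4-\frac{16}{15}\Big)+\frac{3\pi}4\kappa^2\Big(\int z^2f^2-\frac4{15}\Big).\label{eq:Q4}
\end{align}
Moreover, for $j\geq0$ and $b_j=\int_{-1}^1t^{2j}\sqrt{1-t^2}\,dt$,
\begin{equation}\label{eq:Qat0}
Q_{2j}(0)=b_j\int\big(f^{2j}-f_0^{2j}\big),\qquad Q_{2j+1}'(0)=-(2j+1)b_j\int zf^{2j}.
\end{equation}
\end{lem}

\begin{proof}
Fubini's theorem and the substitution $c=f(z)t-\kappa z$ give
\begin{equation}\label{eq:mom}
\int_\R c^k\Phi(\kappa,c)\,dc=\int_{-1}^1\int_{-1}^1\big(f(z)t-\kappa z\big)^k\sqrt{1-t^2}\,dt\,dz.
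\end{equation}
Since $\Phi_0=\pi(\sigma-|c|)_+-\pi(|\kappa|-|c|)_+$, the odd moments of $\Phi_0$ vanish and
\begin{equation}\label{eq:mom0}
\int_\R c^{2j}\Phi_0(\kappa,c)\,dc=\frac{\pi\big((1+\kappa^2)^{j+1}-\kappa^{2j+2}\big)}{(2j+1)(j+1)}.
\end{equation}
Both expressions are polynomials in $\kappa$. Inserting $b_0=\pi/2$, $b_1=\pi/8$ and $b_2=\pi/16$, we obtain $Q_0=0$, \eqref{eq:Q2} and \eqref{eq:Q4}. Finally, in terms of the Beta function,
$$b_j\int f_0^{2j}=B\big(j+\tfrac12,\tfrac32\big)B\big(\tfrac12,j+1\big)=\frac{\pi}{(2j+1)(j+1)},$$
so \eqref{eq:Qat0} follows from \eqref{eq:mom} and \eqref{eq:mom0} as well.
\end{proof}

\subsection{Liouville spheres}
Let $U$ and $V$ be continuous functions on $[0,\alpha]$ and $[0,\beta]$, respectively, positive inside and vanishing at the endpoints. By a Liouville sphere we mean two copies of the rectangle $\mathcal R=[0,\alpha]\times[0,\beta]$ with the metric
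$$\big(U(u)+V(v)\big)(du^2+dv^2),$$
glued along the boundary. Triaxial ellipsoids have this form. More generally, so does every smooth metric on $\Sp$ whose geodesic flow has an additional integral quadratic in the velocities but no linear one \cite{BMF,K}. This classification is not used in the proofs.

The area of a Liouville sphere is $A=2\iint_{\mathcal R}(U+V)\,du\,dv$. Put $c_-=-\max U$, $c_+=\max V$, and for $c\in[c_-,c_+]$ let
$$X(c)=\int_0^\alpha\sqrt{(U(u)+c)_+}\,du,\qquad Y(c)=\int_0^\beta\sqrt{(V(v)-c)_+}\,dv.$$

\begin{lem}\label{lem:XY}
There is $c\in(c_-,c_+)$, $c\neq0$, such that
$$X(c)+Y(c)\leq\tfrac12\sqrt{\pi A}.$$
\end{lem}

\begin{proof}
The function $X$ is absolutely continuous and strictly increasing, and $X(c_-)=Y(c_+)=0$. By Tonelli's theorem,
$$\int_{c_-}^{c_+}Y\,dX=\iint_{\mathcal R}\int_{-U(u)}^{V(v)}\frac{\sqrt{V(v)-c}}{2\sqrt{U(u)+c}}\,dc\,du\,dv
=\frac\pi4\iint_{\mathcal R}(U+V)=\frac{\pi A}8.$$
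Let $L=\frac12\sqrt{\pi A}$ and suppose that $X+Y>L$ on $(c_-,c_+)\setminus\{0\}$. Then $X(c_+)\geq L$ by continuity, and $Y>(L-X)_+$ on that set. Hence
$$\int_{c_-}^{c_+}Y\,dX>\int_0^L(L-x)\,dx=\frac{\pi A}8,$$
a contradiction.
\end{proof}

\section{Comparison sets and estimates}

Throughout this section $g$ has the form \eqref{eq:metric}. Everything rests on the following estimate, in which the metric enters only through $\Phi^*$.

\begin{thm}\label{thm:key}
Let $|c|\neq|\kappa|$ and $0<a<4\pi$. Then
\begin{equation}\label{eq:key}
I_g(a)\leq2\Phi^*(\kappa,c)+2\pi\max(|c|,|\kappa|)+\kappa(2\pi-a).
\end{equation}
\end{thm}

\begin{proof}
Neither side changes when $(\kappa,c,a)$ is replaced by $(-\kappa,-c,4\pi-a)$. We may therefore assume that either $c>|\kappa|$ or $\kappa<-|c|$.

Since $\ell(\pm1)\neq0=f(\pm1)$, the interval $[-1,1]$ is the disjoint union of $\mathcal O$ and the closed sets
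$$P=\{\ell\geq f\},\qquad N=\{\ell\leq-f\},$$
and $\mathcal O$ is relatively compact in $(-1,1)$. On each component $J$ of $\mathcal O$ we fix a function $\psi_J$ with
$$\psi_J'=\frac{\ell}{f^2w}.$$
It may be unbounded near the ends of $J$. It has at most two intervals of monotonicity, because $\ell$ changes sign at most once. A direct computation gives
\begin{equation}\label{eq:calib}
\sqrt{\frac1{f^2}+f^2(\psi_J')^2}=\frac1w=\frac w{f^2}+\ell\,\psi_J'.
\end{equation}

\emph{Step 1. A perimeter bound.} Call a function $\varphi:\R\to[0,\pi]$ \emph{admissible} if it has the following properties:
\begin{itemize}
\item[(i)] $\varphi=0$ on $(-\infty,-1)$, and $\varphi$ equals a constant $\varphi_\infty$ on $(1,\infty)$;
\item[(ii)] on at most one component $J$ of $\mathcal O$ we have $\varphi=\langle\psi_J+\tau\rangle_\pi$ with some $\tau\in\R$, while elsewhere $\varphi$ is a step function with values in $\{0,\pi\}$;
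\item[(iii)] all upward jumps of $\varphi$ lie in $P$, and all downward jumps lie in $N$.
\end{itemize}
On $J$ such a function is bounded, piecewise monotone and locally Lipschitz, hence absolutely continuous. Let
$$E_\varphi=\{(z,\theta):|\theta|<\varphi(z)\},\qquad\text{so that}\qquad|E_\varphi|=2\int_{-1}^1\varphi\,dz.$$

Up to a null set, $E_\varphi$ is bounded by the two graphs $\theta=\pm\varphi(z)$ over $J'=\{z\in J:0<\varphi(z)<\pi\}$ and by arcs of parallels at the jumps of $\varphi$. We have $\varphi'=\psi_J'$ on $J'$ and $\varphi'=0$ almost everywhere on $J\setminus J'$. By \eqref{eq:calib}, each graph has length
$$\int_{J'}\frac w{f^2}\,dz+\int_J\ell\varphi'\,dz\leq\Phi^*(\kappa,c)+\int_J\ell\varphi'\,dz.$$
A jump of signed size $j$ at a point $z$ contributes arcs of total length $2f(z)|j|$, and this is at most $2\ell(z)j$ by (iii). Adding up and integrating by parts, we get
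\begin{equation}\label{eq:per}
\Per(E_\varphi)\leq2\Phi^*+2\int_{[-1,1]}\ell\,d\varphi=2\Phi^*+2(c+\kappa)\varphi_\infty-\kappa|E_\varphi|.
\end{equation}

If $c>|\kappa|$, $\varphi_\infty=\pi$ and $|E_\varphi|=a$, then the right-hand sides of \eqref{eq:per} and \eqref{eq:key} coincide. The same is true if $\kappa<-|c|$, $\varphi_\infty=0$ and $|E_\varphi|=a$. It remains to find such functions.

We shall repeatedly use the following consequence of dominated convergence. If $J=(p,q)$, then $2\int_J\langle\psi_J+\tau\rangle_\pi\,dz$ is continuous in $\tau$ and tends to $0$ and to $2\pi(q-p)$ as $\tau\to-\infty$ and $\tau\to+\infty$, respectively. Hence it takes every value in between.

\emph{Step 2. The case $c>|\kappa|$.} Here $\ell>0$ on $[-1,1]$, so $N$ is empty. Let $z_0=1-a/(2\pi)$. If $z_0\in P$, take $\varphi=\pi\mathbf 1_{(z_0,\infty)}$. Otherwise $z_0$ lies in a component $J=(p,q)$ of $\mathcal O$ with $p,q\in P$, and we put
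\begin{equation}\label{eq:phi}
\varphi(z)=\begin{cases}0,&z\leq p,\\ \langle\psi_J(z)+\tau\rangle_\pi,&p<z<q,\\ \pi,&z\geq q.\end{cases}
\end{equation}
The only possible jumps are upward ones at $p$ and $q$, so $\varphi$ is admissible. Since $2\pi(1-q)<a<2\pi(1-p)$, a suitable $\tau$ gives $|E_\varphi|=a$.

\emph{Step 3. The case $\kappa<-|c|$.} Now $\ell(-1)>0>\ell(1)$. The zero of $\ell$ lies in a component $J_*=(p_*,q_*)$ of $\mathcal O$, and
$$-1,\,p_*\in P\subset[-1,p_*],\qquad q_*,\,1\in N\subset[q_*,1].$$
We distinguish three ranges of $a$.

If $a<2\pi(q_*-p_*)$, take $\varphi=\langle\psi_{J_*}+\tau\rangle_\pi$ on $J_*$ and $\varphi=0$ elsewhere.

If $2\pi(q_*-p_*)\leq a\leq2\pi(q_*+1)$, let $z_0=q_*-a/(2\pi)\in[-1,p_*]$. When $z_0\in P$, take $\varphi=\pi\mathbf 1_{(z_0,q_*)}$. Otherwise $z_0\in J=(p,q)$ with $p,q\in P$, and we define $\varphi$ by \eqref{eq:phi} for $z<q_*$ and by $\varphi=0$ for $z\geq q_*$.

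If $a>2\pi(q_*+1)$, let $z_0=a/(2\pi)-1\in(q_*,1)$. When $z_0\in N$, take $\varphi=\pi\mathbf 1_{(-1,z_0)}$. Otherwise $z_0\in J=(p,q)$ with $p,q\in N$, and we put $\varphi=\pi$ on $(-1,p]$, $\varphi=\langle\psi_J+\tau\rangle_\pi$ on $J$, and $\varphi=0$ elsewhere.

In each range $\varphi$ is admissible and $\varphi_\infty=0$. Whenever the parameter $\tau$ is present, it can be chosen so that $|E_\varphi|=a$. This finishes the proof.
\end{proof}

Averaging \eqref{eq:key} over $c$ removes the dependence on the metric and yields the main result.

\begin{thm}\label{thm:profile}
For every sphere of revolution of area $4\pi$ we have
$$I_g(a)\leq\sqrt{a(4\pi-a)},\qquad0<a<4\pi.$$
If equality holds for one value of $a$, then $g$ is isometric to the unit sphere.
\end{thm}

\begin{proof}
Fix $a$ and put $m(\kappa)=2\pi\sigma(\kappa)+\kappa(2\pi-a)$. This smooth convex function attains its minimum at the point $\kappa_a$ given by
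$$\frac{\kappa_a}{\sigma(\kappa_a)}=\frac{a-2\pi}{2\pi},\qquad\text{and}\qquad m(\kappa_a)=\sqrt{a(4\pi-a)}.$$
For $|c|<\sigma$, $|c|\neq|\kappa|$, Theorem \ref{thm:key} says that
\begin{equation}\label{eq:lower}
\Phi(\kappa,c)-\Phi_0(\kappa,c)\geq\Phi^*(\kappa,c)-\Phi_0(\kappa,c)\geq\tfrac12\big(I_g(a)-m(\kappa)\big).
\end{equation}
For $|c|\geq\sigma$ we have $\Phi-\Phi_0=\Phi\geq0$. Integrating over $c\in\R$ and using $Q_0=0$, we obtain $0\geq\sigma\,(I_g(a)-m(\kappa))$. The choice $\kappa=\kappa_a$ proves the inequality.

Assume now that $I_g(a)=m(\kappa_a)$. By \eqref{eq:lower}, the negative part of $\Phi(\kappa,\cdot)-\Phi_0(\kappa,\cdot)$ has integral at most $\sigma\,(m(\kappa)-m(\kappa_a))$. The positive part has the same integral, since $Q_0=0$. Therefore
\begin{equation}\label{eq:L1}
\int_\R|\Phi(\kappa,c)-\Phi_0(\kappa,c)|\,dc=O\big((\kappa-\kappa_a)^2\big),\qquad\kappa\to\kappa_a.
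\end{equation}
The integrand vanishes for $|c|>\sigma+\max f$. Consequently
\begin{equation}\label{eq:double}
Q_k(\kappa_a)=Q_k'(\kappa_a)=0,\qquad k\geq0.
\end{equation}

Suppose first that $a\neq2\pi$, that is, $\kappa_a\neq0$. Then \eqref{eq:Q2}, \eqref{eq:Q4} and \eqref{eq:double} give
$$\int f^2=\frac43,\qquad\int z^2f^2=\frac4{15},\qquad\int f^4=\frac{16}{15}.$$
Hence
$$\int\big(f^2-(1-z^2)\big)^2=\frac{16}{15}-\frac83+\frac8{15}+\frac{16}{15}=0,$$
so $f=f_0$.

Suppose next that $a=2\pi$, so $\kappa_a=0$. By \eqref{eq:Qat0} and \eqref{eq:double},
$$\int f^{2j}=\int f_0^{2j},\qquad\int zf^{2j}=0,\qquad j\geq0.$$
A compactly supported signed measure is determined by its moments. Thus the images of $dz$ under $f^2$ and under $f_0^2$ coincide, and the image of $z\,dz$ under $f^2$ is zero. It follows that for every $c>0$ the set $\{f>c\}$ has the same length as $\{f_0>c\}$, and that $\int_{\{f>c\}}z\,dz=0$.

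Furthermore, \eqref{eq:L1} shows that $\Phi(0,\cdot)=\Phi_0(0,\cdot)$ almost everywhere. By \eqref{eq:lower} we then have $\Phi^*(0,c)=\Phi(0,c)$ for almost all $c\in(0,1)$. For these $c$ the set $\{f>c\}$ is an interval. It is centred at $0$ and has the same length as $\{f_0>c\}$, so the two sets are equal. Since also $\{f>1\}$ is open and of length zero, we conclude that $f=f_0$.
\end{proof}

After rescaling, Theorem \ref{thm:profile} is the inequality \eqref{eq:main}. Since $h(g)\leq2I_g(A/2)/A$, with equality for the round sphere, we obtain the following.

\begin{cor}
A sphere of revolution of area $A$ satisfies $h(g)^2A\leq4\pi$. Equality holds if and only if $g$ is round.
\end{cor}

\section{Sweepouts}

For $\kappa=0$ the comparison sets are nested discs, and their construction needs only a separation of variables. By a \emph{sweepout by discs} of a sphere of area $A$ we mean an increasing family $(D_a)_{0<a<A}$ of open discs, bounded by rectifiable simple closed curves, such that $|D_a|=a$.

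\begin{thm}\label{thm:sweep}
Every sphere of revolution and every Liouville sphere of area $A$ has a sweepout by discs whose boundaries have length at most $\sqrt{\pi A}$. For a sphere of revolution, the discs may be chosen to meet each parallel in a connected set.
\end{thm}

\begin{proof}
Consider first a metric \eqref{eq:metric}. The functions $\Phi(0,\cdot)$ and $\Phi_0(0,\cdot)$ are even and have the same integral. Hence there is $c\in(0,1)$ with $\Phi(0,c)\leq\pi(1-c)$. We use the functions $\varphi$ from Step 2 of the proof of Theorem \ref{thm:key}, with $\kappa=0$ and this $c$.

Now $\psi_J'>0$, so each $\varphi$ is nondecreasing. The part of its graph lying between the levels $0$ and $\pi$, completed by segments at the jumps, is a simple arc joining the meridians $\theta=0$ and $\theta=\pi$ and avoiding the poles. Together with its mirror image it forms a simple closed curve. This curve bounds a disc $D_a$, which agrees with $E_\varphi$ up to a null set and meets each parallel in a connected set. The computation leading to \eqref{eq:per} bounds the length of the curve by
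$$2\Phi^*(0,c)+2\pi c\leq2\pi=\sqrt{\pi A}.$$
The discs attached to a component $J=(p,q)$ increase with $\tau$ and lie between the caps $\{z>q\}$ and $\{z>p\}$. The whole family is therefore increasing.

Consider now a Liouville sphere, and let $c$ be given by Lemma \ref{lem:XY}. Exchanging $(u,U)$ and $(v,V)$ if necessary, we may assume that $c>0$. Given $a\in(0,A)$, choose $v_0\in(0,\beta)$ such that the double of $\mathcal R\cap\{v>v_0\}$ has area $a$.

If $V(v_0)\leq c$, let $D_a$ be this double. Its boundary has length
$$2\int_0^\alpha\sqrt{U(u)+V(v_0)}\,du\leq2X(c).$$
Otherwise $v_0$ lies in a component $J=(p,q)$ of $\{V>c\}$, where $0<p<q<\beta$ and $V(p)=V(q)=c$. Put
$$\eta(u)=\int_0^u\frac{ds}{\sqrt{U(s)+c}},$$
fix a primitive $\psi_J$ of $(V-c)^{-1/2}$ on $J$, and define
$$\varphi(v)=\begin{cases}0,&v\leq p,\\ \eta^{-1}\big(\langle\psi_J(v)+\tau\rangle_{\eta(\alpha)}\big),&p<v<q,\\ \alpha,&v\geq q.\end{cases}$$
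As before, $\tau$ can be chosen so that the double of $\{u<\varphi(v)\}$ has area $a$. Up to a null set this double is a disc $D_a$. It is bounded by two copies of a simple arc $\gamma$ joining the sides $u=0$ and $u=\alpha$, along which both $u$ and $v$ are nondecreasing.

On the part of $\gamma$ lying over $J$ we have $du/dv=\sqrt{U+c}/\sqrt{V-c}$. The length element there equals
$$\frac{U+V}{\sqrt{V-c}}\,dv=\sqrt{U+c}\,du+\sqrt{V-c}\,dv.$$
On the segments of $\gamma$ contained in $\{v=p\}$ or $\{v=q\}$ it equals $\sqrt{U+c}\,du$. Hence $\gamma$ has length at most $X(c)+Y(c)$, and $\partial D_a$ has length at most $\sqrt{\pi A}$. The family is increasing for the same reason as in the first part.
\end{proof}

The constant cannot be improved, since on the round sphere every curve bisecting the area has length at least $\sqrt{\pi A}$. Taking $a=A/2$ we get the next statement.

\begin{cor}
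On every sphere of revolution and every Liouville sphere, some simple closed curve of length at most $\sqrt{\pi A}$ bisects the area. In particular, $h^2A\leq4\pi$ for all these metrics.
\end{cor}

\begin{rem*}
For general metrics the first assertion fails, even with a larger constant. Take a sphere consisting of three very long thin tentacles of equal area. A simple closed curve of bounded length cuts off either a part of one tentacle or an area close to a multiple of $A/3$. Thus in the general problem one has to allow disconnected boundaries.
\end{rem*}

Finally, averaging over rotations carries the estimate over to metrics with only a finite symmetry group.

\begin{cor}
Let $g$ be a smooth metric of area $A$ on $\Sp$ with an orientation preserving isometry of order $k\geq3$. Then
$$h(g)^2A\leq4\pi\Big(\frac k{k-2}\Big)^2.$$
\end{cor}

\begin{proof}
By uniformization, and since a M\"obius map of finite order is conjugate to a rotation, we may write $g=\lambda^2g_0$. Here $g_0$ is round and $\lambda$ is invariant under the rotation by $2\pi/k$ about the polar axis. Let $\bar\lambda^2$ be the mean of $\lambda^2$ over the parallels. Then $\bar g=\bar\lambda^2g_0$ is a sphere of revolution of area $A$.

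Let $D$ be the disc of $\bar g$-area $A/2$ given by Theorem \ref{thm:sweep}. The mean of $\lambda$ over a parallel does not exceed $\bar\lambda$. Hence the mean $g$-length of the rotated copies of $\partial D$ is at most the $\bar g$-length of $\partial D$. Some rotated copy $D'$ of $D$ therefore has $g$-perimeter at most $\sqrt{\pi A}$.

On each parallel the function $\lambda^2-\bar\lambda^2$ is $2\pi/k$-periodic and has mean zero. Its integral over any arc is thus bounded in absolute value by $\frac1k\int_{-\pi}^\pi\lambda^2d\theta$. Since $D'$ meets each parallel in a connected set, its $g$-area differs from $A/2$ by at most $A/k$. It follows that
$$h(g)\leq\frac{\sqrt{\pi A}}{A/2-A/k},$$
which is the assertion.
\end{proof}

\end{document}
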